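\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\wtK}{\widetilde K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B_{K,\Phi}}
\newcommand{\fa}{\mathfrak a_{n,\Omega}}
\newcommand{\topic}[1]{\par\medskip\noindent\emph{#1}\ }

\title[Riesz normalization]{Riesz normalization and the cumulative
criterion for Maz'ya's endpoint inequalities}
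\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the cumulative criterion of
Long and Zou. Suppose that a critical homogeneous kernel and
nonlinearity cancel on the sphere, and that their annular point-mass
moments are absolutely summable, uniformly over the boundary of an open
set. Then Maz'ya's endpoint inequality and its annular form hold on
that set. We divide the integrand by the Riesz potential of the modulus
of the source, and compare the quotient with a point-mass profile on
all scales at once. An elementary two-point integral controls the
error. Dyadic cubes, cross-scale interaction estimates and limits of
truncations are not needed, and the two inequalities become cases of
one estimate. The proof also applies in higher dimensions, to every
angular H\"older exponent, and on unbounded sets, so it includes
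Stolyarov's whole-space inequality.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:introduction}

The $L^1$ norm of $\Delta u$ does not control the $L^{d/(d-1)}$ norm of
$\nabla u$. Maz'ya \cite{Mazya} conjectured that nevertheless
\begin{equation}\label{eq:mazya}
 \left|\int_{\R^d}\Phi(\nabla u)\dd x\right|
 \lesssim\|\Delta u\|_{1}^{d/(d-1)},\qquad u\in C_c^\infty(\R^d),
\end{equation}
for each locally Lipschitz, positively $d/(d-1)$-homogeneous $\Phi$
with mean zero on the unit sphere. Stolyarov established this for
general homogeneous kernels \cite{StolyarovWhole}, and later treated
half-spaces and bounded $C^{1,\beta}$ domains \cite{StolyarovDomains}.
The principal theorem of Long and Zou \cite[Theorem~1.1]{LongZou} is a
sufficient condition that applies to any bounded planar open set. Our
purpose is to prove that theorem by a much shorter argument.

\topic{The cumulative criterion.}
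Let $K$ be homogeneous of degree $\alpha-d$, with dyadic annular pieces
$K_n$, and let $\Phi$ be positively homogeneous of degree
$p=d/(d-\alpha)$. The criterion bounds both
\[
 \sum_{n\in\Z}\left|\int_\Omega\Phi(K_n*f)\dd x\right|
 \qquad\text{and}\qquad
 \left|\int_\Omega\Phi(K*f)\dd x\right|
\]
by a multiple of $\|f\|_1^p$. Besides spherical cancellation, it
requires only that the first quantity be uniformly bounded when $f$ is
a signed unit point mass on $\partial\Omega$. The precise statement is
Theorem~\ref{thm:criterion}.

\topic{One denominator for all scales.}
Put $I(x)=|x|^{\alpha-d}$, $\mathrm d\mu=|f|\dd x$ and $U=I*\mu$. The
functions $I(\cdot-y)/U$ integrate to one against $\mathrm d\mu(y)$, so
\begin{equation}\label{eq:intro-identity}
 \int_\Omega\Phi(K*f)\dd x
 =\int\left(\int_\Omega\frac{\Phi(K*f(x))}{U(x)}\,I(x-y)\dd x\right)
   \mathrm d\mu(y).
\end{equation}
We estimate the inner integral for each $y$ separately. In both
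numerator and denominator, move to $y$ the part of the source within
distance about $|x-y|$ of $y$, and discard the rest. What remains is a
combination of point-mass moments centred at $y$. On the cone
$|u|\le S$, the quotient $\Phi(u)/S$ has local Lipschitz constant
$O(S^{p-2})$. In the range $p<2$, which is the delicate one in earlier
work, we therefore need a lower bound for $U$. The trivial one suffices:
\begin{equation}\label{eq:lower}
 U(x)\ge\mu(B(y,r))\,(|x-y|+r)^{\alpha-d}
 \qquad(x,y\in\R^d,\ r>0).
\end{equation}
Since $r$ need not be comparable to $|x-y|$, sources at all distances
from $y$ are handled together.

\topic{Methods and antecedents.}
For general $\Phi$, the earlier proofs known to us have two halves. One
estimates the single-annulus terms $\Phi(K_n*f)$, and the other
estimates the interaction between different annuli. In \cite{LongZou},
which develops the scheme of \cite{StolyarovWhole,StolyarovDomains},
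the first half uses a strip decomposition, nine shifted lattices, a
moment theorem for cubes near a closed set, and a Borel projection to
the boundary; see Sections~2.2--2.5 there. The second half uses
telescoping, limits of truncated potentials, and a mixed estimate. That
estimate is quoted from \cite[Theorem~2.3]{StolyarovWhole} for $p<2$
and proved in an appendix for $p\ge2$.

The closest work, and the shortest earlier route that we know, is the
sequel \cite{LongZouPath}. It proves signed criteria for general shell
kernels and already dispenses with cubes. In its Section~2.3, each
single-annulus term is divided by the $\mu$-mass of the corresponding
annulus about $x$ and is then centred at a source point. The
annulus-by-annulus form of \eqref{eq:intro-identity}, the coefficients
of the frozen profile, and the use of
$\int_0^1\tau^{p-2}\dd\tau<\infty$ all occur there
\cite[Lemmas~2.1 and~2.2]{LongZouPath}, and we claim no priority for
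them. That proof still has two halves. After a shell deficit estimate
and a transport lemma for the single annuli, it needs a separate bound
for a cross-scale convexity defect
\cite[Proposition~3.1]{LongZouPath} and a passage from finitely many
annuli to the whole kernel.

The new step here is to divide by the full Riesz potential and use
\eqref{eq:lower}. The function $\Phi(K*f)$ is then never split into the
terms $\Phi(K_n*f)$. The second half of the proof disappears, and the
first half becomes a special case of the same computation.

Three further ideas have precedents. Uniform bounds for two-point
integrals are used for $p=2$ in \cite[Section~3]{StolyarovWhole} and
\cite[Theorem~1.2]{LongZou}, and together with Jensen's inequality for
$p\ge2$ in \cite[Appendix~A]{LongZou}. Comparison of moments at nearby
centres is also used in \cite{LongZou}. Finally, when $K=I$, $f\ge0$,
$\Phi=|\cdot|^p$ and $\Omega=\R^d$, the inner integral in
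\eqref{eq:intro-identity} is the nonlinear potential of Maz'ya and
Havin \cite{MazyaHavin}, and its frozen version is a discretized Wolff
potential \cite{HedbergWolff}. No result of any of these papers is used
in our proofs.

Section~\ref{sec:proof} contains the entire proof of the criterion.
Section~\ref{sec:consequences} derives some other known inequalities
from the same computation, and Section~\ref{sec:scope} records what is
and is not covered.

\topic{Notation and constants.}
We write $B(y,r)$ for an open ball, $B_r=B(0,r)$, and $\sigma$ for
surface measure on $\Sph^{d-1}$. Sources are real-valued, integrals
without a stated domain are over $\R^d$, and $0/0$ means $0$. Constants,
including those implicit in $\lesssim$ and $\simeq$, depend only on the
data in \eqref{eq:hypothesis} unless more is indicated.

\subsection{Standing hypotheses}

Let $d\ge2$ and $\ell\ge1$ be integers, and suppose that
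\begin{equation}\tag{H}\label{eq:hypothesis}
 \begin{gathered}
 0<\alpha<d,\qquad q=d-\alpha,\qquad p=d/q,\qquad 0<\gamma\le1,\\
 K(x)=|x|^{-q}\wtK(x/|x|),\qquad K(0)=0,\qquad
 \wtK\in C^{0,\gamma}(\Sph^{d-1};\R^\ell),\\
 \Phi:\R^\ell\to\R,\qquad \Phi(tu)=t^p\Phi(u)\quad(t>0),\qquad
 \Phi|_{\Sph^{\ell-1}}\text{ is Lipschitz}.
 \end{gathered}
\end{equation}
Then $\Phi(0)=0$. The inequality
$\bigl|u/|u|-v/|v|\bigr|\le2|u-v|/\max\{|u|,|v|\}$ for the angular
factors and the mean value theorem for the radial factors give
\begin{align}
 |\Phi(u)-\Phi(v)|&\lesssim\max\{|u|,|v|\}^{p-1}|u-v|,
 \label{eq:phi}\\
 |K(x-z)-K(x)|&\lesssim(|z|/|x|)^\gamma|x|^{-q}\qquad(|x|>2|z|).
 \label{eq:holder}
\end{align}
The kernel $I(x)=|x|^{-q}$ also satisfies \eqref{eq:holder}. By
\emph{spherical cancellation} we mean
\begin{equation}\label{eq:cancellation}
 \int_{\Sph^{d-1}}\Phi(\varsigma\wtK)\dd\sigma=0
 \qquad(\varsigma=\pm1).
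\end{equation}
For $d=2$ this is the signed plane cancellation of \cite{LongZou}.

\subsection{The criterion and its block form}

Put $A_n=\{2^{-n-1}\le|x|<2^{-n}\}$ and $K_n=K\one_{A_n}$. For an open
set $\Omega\subset\R^d$, the moments and the budget of \cite{LongZou}
are
\[
 \fa(y)=\max_{\varsigma=\pm1}
   \left|\int_\Omega\Phi(\varsigma K_n(x-y))\dd x\right|,
 \qquad
 \cB(\Omega)=\sup_{y\in\partial\Omega}\sum_{n\in\Z}\fa(y).
\]
We set $\cB(\Omega)=0$ if $\partial\Omega$ is empty.

\begin{theorem}\label{thm:criterion}
Suppose that \eqref{eq:hypothesis} and \eqref{eq:cancellation} hold.
There is a constant $C$ such that, for every bounded open set
$\Omega\subset\R^d$ with $\cB(\Omega)<\infty$ and every
$f\in L^1(\R^d)$,
\begin{equation}\label{eq:annular}
 \sum_{n\in\Z}\left|\int_\Omega\Phi(K_n*f)\dd x\right|
 \le\bigl(C+\cB(\Omega)\bigr)\|f\|_1^p.
\end{equation}
If also $f\in L^s_{\rm loc}(\R^d)$ for some $1<s\le\infty$, then
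$\Phi(K*f)\in L^1(\Omega)$ and
\begin{equation}\label{eq:density}
 \left|\int_\Omega\Phi(K*f)\dd x\right|
 \le\bigl(C+\cB(\Omega)\bigr)\|f\|_1^p.
\end{equation}
\end{theorem}

The case $d=2$ contains all of \cite[Theorem~1.1]{LongZou}. There the
constant is $C(1+\cB(\Omega))$, the source in \eqref{eq:annular} has
compact support, and $\gamma=1$ is required when $\alpha<1$.

For $J\subset\Z$, write $K_J=\sum_{n\in J}K_n$. The two inequalities
correspond to the finest and the coarsest partition in the next
statement.

\begin{theorem}\label{thm:blocks}
Suppose that \eqref{eq:hypothesis} and \eqref{eq:cancellation} hold.
Let $\Omega\subset\R^d$ be open, possibly unbounded, with
$\cB(\Omega)<\infty$, and let $\cJ$ be a partition of $\Z$. If
$f\in L^1(\R^d)$ and $\Phi(K_J*f)\in L^1(\Omega)$ for each $J\in\cJ$,
then
\begin{equation}\label{eq:blocks}
 \sum_{J\in\cJ}\left|\int_\Omega\Phi(K_J*f)\dd x\right|
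 \le\bigl(C+\cB(\Omega)\bigr)\|f\|_1^p,
\end{equation}
with $C$ independent of $\Omega$, $\cJ$ and $f$.
\end{theorem}

\section{Riesz normalization and the cumulative criterion}
\label{sec:proof}

Multiplying $K$ by $c>0$ multiplies both $\cB(\Omega)$ and the left
side of \eqref{eq:blocks} by $c^p$. The inequality is also homogeneous
in $f$. We may therefore assume that
\[
 |K|\le I,\qquad \|f\|_1=1.
\]
Thus $\mathrm d\mu=|f|\dd x$ is a probability measure. Its potential
$U=I*\mu$ is positive, and it is finite almost everywhere because
$I\in L^1+L^\infty$. Wherever $U$ is finite, the convolutions $K_J*f$
converge absolutely and $\sum_{J\in\cJ}|K_J*f|\le U$.

\subsection{Quotients of the nonlinearity}

\begin{lemma}\label{lem:quotient}
Let $(u_J)$ and $(v_J)$ be countable families in $\R^\ell$ with
$\sum_J|u_J|\le S$ and $\sum_J|v_J|\le T$, where $S,T$ are finite and
not both zero. Then
\[
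 \sum_J\left|\frac{\Phi(u_J)}S-\frac{\Phi(v_J)}T\right|
 \lesssim\max\{S,T\}^{p-2}\Bigl(|S-T|+\sum_J|u_J-v_J|\Bigr).
\]
\end{lemma}

\begin{proof}
By symmetry let $S\ge T$, and write
\[
 \frac{\Phi(u_J)}S-\frac{\Phi(v_J)}T
 =\frac{\Phi(u_J)-\Phi(v_J)}S-\frac{S-T}S\cdot\frac{\Phi(v_J)}T.
\]
By \eqref{eq:phi}, the first term on the right is
$O(S^{p-2}|u_J-v_J|)$, and
$\sum_J|\Phi(v_J)|/T\lesssim T^{p-1}\le S^{p-1}$.
\end{proof}

\subsection{A two-point integral}

For $x\in A_n$, put $\chi(x,z)=\one_{\{|z|<2^{-n}\}}$. Thus
$\chi(x,z)=1$ if $|z|\le|x|$, and $\chi(x,z)=0$ if $|z|\ge2|x|$. A unit
source at $z$ will be moved to the origin if $\chi(x,z)=1$ and
discarded otherwise. The resulting error at $x\ne0,z$ is measured by
\[
 e(x,z)=|I(x-z)-\chi(x,z)I(x)|
        +\sum_{j\in\Z}|K_j(x-z)-\chi(x,z)K_j(x)|.
\]

\begin{lemma}\label{lem:two-point}
If $\kappa,\lambda\in(0,p)$, then for every $z\ne0$,
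\[
 \int e(x,z)^\kappa I(x)^\lambda(|x|+|z|)^{q(\kappa+\lambda-p)}\dd x
 \lesssim_{\kappa,\lambda}1.
\]
\end{lemma}

\begin{proof}
Put $\delta=|z|$. If $\chi(x,z)=1$, then $|x-z|\le3|x|$. Hence
$e(x,z)\lesssim I(x-z)$ in all cases. After dilation by $\delta$, the
ball $|x|\le2\delta$ therefore contributes at most a constant times
\[
 \int_{B_2}|x-z/\delta|^{-q\kappa}|x|^{-q\lambda}\dd x.
\]
This is independent of $z$, and finite since $q\kappa,q\lambda<d$.

For $|x|>2\delta$ we have $\chi(x,z)=1$ and $e(x,z)\lesssim I(x)$, and
the integrand is comparable to $(e(x,z)/I(x))^\kappa|x|^{-d}$. If $x$
and $x-z$ lie in the same annulus, then
$e(x,z)/I(x)\lesssim(\delta/|x|)^\gamma$ by \eqref{eq:holder}.
Otherwise $|x|$ lies within $\delta$ of some $2^j$, and then
$2^j>\delta$ and $|x|\simeq2^j$. In polar coordinates, the region
$|x|>2\delta$ thus contributes at most a constant times
\[
 \int_{2\delta}^\infty\Bigl(\frac\delta r\Bigr)^{\gamma\kappa}
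   \frac{\mathrm dr}r
 +\sum_{j:\,2^j>\delta}\frac{\delta}{2^j}\lesssim_\kappa1.\qedhere
\]
\end{proof}

\subsection{Freezing the source on all scales}

For $y\in\R^d$, put
\[
 m_n(y)=\int_{B(y,2^{-n})}f\dd x,\qquad M_n(y)=\mu(B(y,2^{-n})),
\]
so that $|m_n|\le M_n\le1$. The normalized integrand and its frozen
version are
\[
 F_J(x,y)=\frac{\Phi(K_J*f(x))}{U(x)}\,I(x-y),\qquad
 G_J(x,y)=\sum_{n\in J}\frac{\Phi(m_n(y)K_n(x-y))}{M_n(y)}.
\]
At each $(x,y)$, at most one term of the last sum is nonzero.

\begin{proposition}\label{prop:freezing}
For every $y\in\R^d$ and every partition $\cJ$ of $\Z$,
\[
 \int\sum_{J\in\cJ}|F_J(x,y)-G_J(x,y)|\dd x\lesssim1.
\]
\end{proposition}

\begin{proof}
Translate so that $y=0$. For $x\in A_n$ with $U(x)<\infty$, set
\[
 u_J=K_J*f(x),\quad S=U(x),\qquad v_J=m_nK_J(x),\quad T=M_nI(x).
\]
These satisfy the hypotheses of Lemma~\ref{lem:quotient}, and
$F_J=I\,\Phi(u_J)/S$, $G_J=I\,\Phi(v_J)/T$. Since
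$m_n=\int\chi(x,z)f(z)\dd z$ and $M_n=\int\chi(x,z)\dd\mu(z)$,
\[
 |S-T|+\sum_J|u_J-v_J|\le E(x):=\int e(x,z)\dd\mu(z).
\]
The lemma gives
\begin{equation}\label{eq:pointwise}
 \sum_J|F_J(x,0)-G_J(x,0)|\lesssim\max\{S,T\}^{p-2}E(x)I(x).
\end{equation}

Let $p\le2$. By \eqref{eq:lower},
$S\ge\mu(B_{|z|})(|x|+|z|)^{-q}$ for every $z\ne0$. We use this under
the integral that defines $E$. The right side of \eqref{eq:pointwise}
is then at most
\[
 \int\mu(B_{|z|})^{p-2}\,e(x,z)I(x)(|x|+|z|)^{q(2-p)}\dd\mu(z).
\]
By Tonelli's theorem and Lemma~\ref{lem:two-point} with
$\kappa=\lambda=1$, its integral in $x$ is at most a constant times
\[
 \int\mu(B_{|z|})^{p-2}\dd\mu(z)=\int_0^1\tau^{p-2}\dd\tau=\frac1{p-1}.
\]
The first equality holds because $r\mapsto\mu(B_r)$ is the continuous
distribution function of $|z|$ under $\mu$, so that $\mu(B_{|z|})$ is
uniformly distributed on $[0,1]$.

Let $p>2$. Now $\max\{S,T\}\le T+E\le I+E$. By Jensen's inequality, the
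right side of \eqref{eq:pointwise} is at most a constant times
\[
 EI^{p-1}+E^{p-1}I
 \le\int\bigl(e(x,z)I(x)^{p-1}+e(x,z)^{p-1}I(x)\bigr)\dd\mu(z).
\]
Integrate in $x$ and apply Lemma~\ref{lem:two-point} with
$(\kappa,\lambda)=(1,p-1)$ and $(p-1,1)$.
\end{proof}

\subsection{From boundary centres to arbitrary centres}

\begin{lemma}\label{lem:centres}
Let $\Omega$ be open. For any two distinct points $y,z\in\R^d$,
\begin{equation}\label{eq:two-centres}
 \sum_{n:\,2^{-n}>|y-z|}|\fa(y)-\fa(z)|\lesssim1.
\end{equation}
If \eqref{eq:cancellation} holds, then
$\sum_{n\in\Z}\fa(y)\le C+\cB(\Omega)$ for every $y\in\R^d$.
\end{lemma}

\begin{proof}
Take $y=0$ and let $2^{-n}>|z|$, so that $K_n(x)=\chi(x,z)K_n(x)$. Both
$K_n(x)$ and $K_n(x-z)$ have length at most $2^{(n+1)q}$ and vanish for
$|x|\ge2^{1-n}$. Hence both are $O(I(x))$. By \eqref{eq:phi},
\[
 |\fa(0)-\fa(z)|\lesssim
 \int|K_n(x-z)-\chi(x,z)K_n(x)|\,I(x)^{p-1}\dd x.
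\]
These integrals sum to at most $\int e(x,z)I(x)^{p-1}\dd x$, so
Lemma~\ref{lem:two-point} gives \eqref{eq:two-centres}.

For the second assertion we may assume $y\notin\partial\Omega$. If the
ball $B(y,2^{-n})$ misses $\partial\Omega$, it is contained in $\Omega$
or disjoint from $\Omega$. In either case $\fa(y)=0$, in the first by
polar integration and \eqref{eq:cancellation}. This settles the case
$\partial\Omega=\varnothing$. Otherwise let $z$ be a boundary point
nearest to $y$. The remaining indices satisfy $2^{-n}>|y-z|$, and
\eqref{eq:two-centres} applies.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
We have $\int I(x-y)\dd\mu(y)=U(x)$ and $\Phi(K_J*f)\in L^1(\Omega)$.
Hence $F_J$ is integrable on $\Omega\times\R^d$ for
$\mathrm dx\dd\mu(y)$, and
\[
 \int_\Omega\Phi(K_J*f)\dd x=\int\!\!\int_\Omega F_J(x,y)\dd x\dd\mu(y).
\]
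For $\mu$-almost every $y$, all the functions $F_J(\cdot,y)$ lie in
$L^1(\Omega)$. By Proposition~\ref{prop:freezing}, so do the functions
$G_J(\cdot,y)$, which may therefore be integrated annulus by annulus.
Write $m_n=\varsigma_n|m_n|$ with $\varsigma_n=\pm1$. Replacing $F_J$
by $G_J$ and using the proposition, we obtain
\begin{multline}\label{eq:reduction}
 \sum_{J\in\cJ}\left|\int_\Omega\Phi(K_J*f)\dd x\right|\\
 \le C+\int\sum_{J\in\cJ}\left|\sum_{n\in J}\frac{|m_n(y)|^p}{M_n(y)}
   \int_\Omega\Phi\bigl(\varsigma_n(y)K_n(x-y)\bigr)\dd x\right|
   \mathrm d\mu(y).
\end{multline}
Since $|m_n|^p/M_n\le1$, the function integrated against $\mu$ is at
most $\sum_n\fa(y)$. Lemma~\ref{lem:centres} bounds this by
$C+\cB(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Only the integrability hypothesis of Theorem~\ref{thm:blocks} has to be
checked. Each $K_n*f$ is bounded, so the partition into singletons
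gives \eqref{eq:annular}.

For \eqref{eq:density} take $\cJ=\{\Z\}$. Since
$|\Phi(K*f)|\lesssim U^p$, it suffices to show that $U\in L^p(\Omega)$.
The function $(I\one_{\R^d\setminus B_1})*|f|$ is bounded. On $\Omega$,
the function $(I\one_{B_1})*|f|$ involves only the restriction of $f$
to a bounded set, which lies in $L^t$ for $t=\min\{s,p\}>1$. Define $r$
by $1/r=1+1/p-1/t$. Then $1\le r<p$, so $I\one_{B_1}\in L^r$, and
Young's inequality finishes the proof.
\end{proof}

\begin{remark}
A bound for the interaction between scales was an input to the earlier
proofs, and is a by-product of this one. Indeed,
$G_\Z=\sum_nG_{\{n\}}$. Applying Proposition~\ref{prop:freezing} to the
two extreme partitions and integrating against $\mathrm d\mu(y)$ gives
\[
 \Bigl\|\Phi(K*f)-\sum_{n\in\Z}\Phi(K_n*f)\Bigr\|_{L^1(\R^d)}
 \lesssim\|f\|_1^p\qquad(f\in L^1(\R^d)).
\]
\end{remark}

\section{Unbounded domains and signed moments}\label{sec:consequences}

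Nothing in this section is needed for Theorem~\ref{thm:criterion}.

\subsection{The whole space and infinite sectors}

For $0<\theta<2\pi$, let
$W_\theta=\{(r\cos t,r\sin t):r>0,\ 0<t<\theta\}$. The next statement
recovers \cite[Theorem~2.1]{StolyarovWhole} for $d\ge2$ and the
sufficiency part of \cite[Theorem~1.12]{LongZou}.

\begin{corollary}\label{cor:unbounded}
Suppose that \eqref{eq:hypothesis} and \eqref{eq:cancellation} hold.
Let $\Omega=\R^d$, or let $d=2$ and $\Omega=W_\theta$. In the second
case suppose also that
$\int_{H\cap\Sph^1}\Phi(\pm\wtK)\dd\sigma=0$ when $H$ is $W_\theta$ or
the inner tangent half-plane along either of its sides. Then every
compactly supported $f\in L^s(\R^d)$, $s>1$, with $\int f=0$ satisfies
$\Phi(K*f)\in L^1(\Omega)$ and
\[
 \left|\int_\Omega\Phi(K*f)\dd x\right|\lesssim_\Omega\|f\|_1^p.
\]
\end{corollary}

\begin{proof}
We saw above that $K*f\in L^p_{\rm loc}$. By \eqref{eq:holder} and
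$\int f=0$, it is $O_f(|x|^{-q-\gamma})$ at infinity. Thus
$\Phi(K*f)\in L^1(\R^d)$, and by Theorem~\ref{thm:blocks} it remains to
bound $\cB(\Omega)$. For $\Omega=\R^d$ it is zero.

For the sector, all moments at the vertex vanish. Let $y\ne0$ be a
boundary point. In a ball $B(y,c_\theta|y|)$ the sector coincides with
a tangent half-plane, so the moments at $y$ with
$2^{-n}\le c_\theta|y|$ vanish. Those with $2^{-n}>|y|$ have bounded
sum by \eqref{eq:two-centres} with $z=0$. There remain $O_\theta(1)$
moments, each of size $O(1)$.
\end{proof}

Taking for $K$ the gradient of the fundamental solution of the
Laplacian, and $f=\Delta u$, gives Maz'ya's inequality
\eqref{eq:mazya}.

\subsection{Cancellation between scales}

For a measurable set $D\subset\R^d$, put
\[
 \mathcal P(D)=\sup_{y\in\R^d,\ \varsigma=\pm1,\ N\le N'}
 \left|\sum_{n=N}^{N'}\int_D\Phi(\varsigma K_n(x-y))\dd x\right|.
\]
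On bounded planar open sets, the density inequality forces
$\mathcal P<\infty$ \cite[Proposition~2.9]{LongZou}. The converse was
proved for quadratic Newton integrands in \cite[Theorem~1.2]{LongZou},
and for general integrands in
\cite[Theorem~1.1 and Corollary~1.4]{LongZouPath}. It also follows from
\eqref{eq:reduction}, by a variation bound like the one in
\cite[Lemma~2.2]{LongZouPath}.

\begin{corollary}\label{cor:signed}
Suppose that \eqref{eq:hypothesis} holds and $\mathcal P(D)<\infty$. If
$f\in L^1(\R^d)$ and $\Phi(K*f)\in L^1(D)$, then
\[
 \left|\int_D\Phi(K*f)\dd x\right|\lesssim(1+\mathcal P(D))\|f\|_1^p.
\]
\end{corollary}

\begin{proof}
Normalize as in Section~\ref{sec:proof}. The derivation of
\eqref{eq:reduction} used neither openness nor
\eqref{eq:cancellation}, so it applies to $D$ with $\cJ=\{\Z\}$. The
series in it is
\[
 \sum_{n\in\Z}\sum_{\varsigma=\pm1}c_n^\varsigma
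 \int_D\Phi(\varsigma K_n(x-y))\dd x,\qquad
 c_n^\varsigma=\frac{(\varsigma m_n(y))_+^p}{M_n(y)}\in[0,1].
\]
We have $|m_n-m_{n+1}|\le M_n-M_{n+1}$. If $M_n>0$,
Lemma~\ref{lem:quotient} for the scalar nonlinearity
$u\mapsto(\varsigma u)_+^p$ gives
\[
 |c_n^\varsigma-c_{n+1}^\varsigma|
 \lesssim M_n^{p-2}(M_n-M_{n+1})
 \lesssim M_n^{p-1}-M_{n+1}^{p-1},
\]
because $1-\tau^{p-1}\ge\min\{1,p-1\}(1-\tau)$ on $[0,1]$. If $M_n=0$,
both coefficients vanish. Hence each sequence $(c_n^\varsigma)_n$ has
total variation $O(1)$. Summation by parts bounds every partial sum of
the series by $C\mathcal P(D)$.
\end{proof}

\section{Scope and further remarks}\label{sec:scope}

Theorem~\ref{thm:criterion} can replace \cite[Theorem~1.1]{LongZou}
wherever the latter is applied. We have not revisited the geometric
estimates of $\cB(\Omega)$ on curved domains in \cite{LongZou}, its
extension theorems, or its additive comparison of best constants for
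quadratic forms. We have also not treated the anisotropic and
convex-shell kernels of \cite{LongZouPath}.

For even $\Phi$, the best constant in \eqref{eq:annular} lies between
$\cB(\Omega)$ and $\cB(\Omega)+C$. For the lower bound, let $f$ run
through an approximate identity at $y\in\partial\Omega$. Then
$K_n*f\to K_n(\cdot-y)$ in $L^p$ for each $n$, and Fatou's lemma
applies to the sum.

In Section~\ref{sec:proof}, the fact that $f$ is scalar serves only to
write $m_n=\varsigma_n|m_n|$. The proof is unchanged for vector-valued
$f$ and matrix-valued $K$, provided that $\varsigma K$ is read as
$K\varsigma$, with $\varsigma$ ranging over unit vectors in
\eqref{eq:cancellation} and in the definition of $\fa$. The whole-space
case of this variant is \cite[Theorem~4.1]{DaiEtAl}, where it is proved
by Stolyarov's dyadic method.

\begin{thebibliography}{9}

\bibitem{DaiEtAl}
X.~Dai, W.~Deng, Y.~Shi, T.~Wu, and Y.~Yang,
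\emph{Bounded representatives in critical Sobolev--Hodge spaces},
preprint, 2026, arXiv:2608.07845.

\bibitem{HedbergWolff}
L.~I. Hedberg and T.~H. Wolff,
\emph{Thin sets in nonlinear potential theory},
Ann. Inst. Fourier (Grenoble) \textbf{33} (1983), no.~4, 161--187.

\bibitem{LongZou}
Z.~Long and W.~Zou,
\emph{Cumulative angular cancellation in Maz'ya's endpoint
inequalities}, preprint, 2026, arXiv:2609.12755.

\bibitem{LongZouPath}
Z.~Long and W.~Zou,
\emph{Critical nonlinear potential inequalities: path testing and
anisotropic cancellation}, preprint, 2026, arXiv:2611.41381.

\bibitem{Mazya}
V.~G. Maz'ya,
\emph{Estimates for differential operators of vector analysis involving
$L^1$-norm}, J. Eur. Math. Soc. \textbf{12} (2010), no.~1, 221--240.

\bibitem{MazyaHavin}
V.~G. Maz'ya and V.~P. Havin,
\emph{Non-linear potential theory},
Russian Math. Surveys \textbf{27} (1972), no.~6, 71--148.

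\bibitem{StolyarovWhole}
D.~Stolyarov,
\emph{Fractional integration of summable functions: Maz'ya's
$\Phi$-inequalities},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{25} (2024), no.~3,
1727--1752. Numbering as in arXiv:2109.08014.

\bibitem{StolyarovDomains}
D.~Stolyarov,
\emph{Maz'ya's $\Phi$-inequalities on domains},
Zap. Nauchn. Sem. POMI \textbf{537} (2024), 128--150;
arXiv:2407.14052.

\end{thebibliography}
\end{document}
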